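\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Hamiltonian reductions of an integrable hydrodynamic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All reductions of Pavlov's hydrodynamic chain with a nondegenerate
Dubrovin--Novikov or Mokhov--Ferapontov Hamiltonian structure are found,
together with all such structures. Diagonalizability is not assumed. A
four-component case missing from the known list is obtained. For nonlocal
structures with a tail of length $m$, dispersionless coupled KdV is shown
to be the only Hamiltonian reduction with more than $3m+4$ components.
\end{abstract}

keywords: hydrodynamic chain, integrable reduction, $\varepsilon$-system,
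Hamiltonian structure, flat metric, nonlocal tail.

\section{Introduction}

The hydrodynamic chain
\begin{equation}
\partial_t c_k=\partial_x c_{k+1}-c_1\partial_x c_k,\qquad k=1,2,\dots
\label{chain}
\end{equation}
belongs to the hierarchy studied by V.G. Mikhalev \cite{Mikh} and by
L. Mart\'{\i}nez Alonso and A.B. Shabat \cite{MAS}. M.V. Pavlov \cite{Pav}
proved that its diagonal $N$-component reductions are the systems
\begin{equation}
r^i_t=\Big[f_i(r^i)-\sum_{l=1}^N\psi_l(r^l)\Big]r^i_x,\qquad i=1,\dots,N,
\label{red}
\end{equation}
with arbitrary functions $f_i$, $\psi_i$. The best known among them are the
$\varepsilon$-systems
\begin{equation}
r^i_t=\Big[r^i-\varepsilon\sum_{l=1}^N r^l\Big]r^i_x,\qquad\varepsilon\ne0.
\label{eps}
\end{equation}
P. Lorenzoni and F. Magri \cite{LM} wrote (\ref{red}) in terms of a
Nijenhuis operator. Recently A. Arsie, P. Lorenzoni, S. Perletti and K. van
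Gemst \cite{ALPG} extended the description of reductions to the
non-diagonal case, where Jordan blocks of any size occur.

Hamiltonian structures have been found only for particular reductions.
According to Section 9 of \cite{Pav}, the system (\ref{eps}) has local
structures when $N=2$ (gas dynamics, see \cite{Nutku}), when $N=3$ and
$\varepsilon=1$, and when $\varepsilon=-1/2$ (dispersionless coupled KdV,
see \cite{FP91}). It is stated there that $\varepsilon=-1/2$ is the only
possibility for $N>3$. Nonlocal structures are known for
$\varepsilon=\pm1$ and $\varepsilon=-1/2$ (see \cite{Fer,FP03}). For the
whole family (\ref{red}) the question was posed in \cite{Pav} as an open
problem. Lorenzoni \cite{Lor} returned to it for $\varepsilon$-systems and
related systems. The Hamiltonian formalism of systems with Jordan blocks is
studied in \cite{VF,LPG}. To our knowledge, the problem has remained open.

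In this paper the classification of reductions is refined to a
classification of Hamiltonian reductions. For $N\ge2$, and up to a change
of Riemann invariants and a Galilean shift, the results are as follows.

\begin{enumerate}
\item A reduction has a \textbf{local} Hamiltonian structure if and only if
it is isothermal gas dynamics or an $\varepsilon$-system with
\[
\varepsilon=-\tfrac12,\quad\text{or}\quad N=2,\quad\text{or}\quad
(N,\varepsilon)=(3,1),\quad\text{or}\quad(N,\varepsilon)=(4,\tfrac12).
\]
The last case corrects the statement of \cite{Pav} quoted above.

\item It has a structure of \textbf{constant nonzero curvature} if and only
if it is an $\varepsilon$-system with $\varepsilon=-\frac12$,
$(N,\varepsilon)=(2,1)$ or $(N,\varepsilon)=(3,\frac12)$, or the
two-component system $r^i_t=(r^i-2r^1-r^2)r^i_x$.

\item If it has a structure with a \textbf{nonlocal tail} of length $m$,
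then either it is the $\varepsilon$-system with $\varepsilon=-\frac12$, or
$N\le3m+4$.
\end{enumerate}

In section 2, Jordan blocks are excluded and the curvature is computed.

In section 3, Hamiltonian structures for $\varepsilon=1/2$ are constructed.

In sections 4 and 5, statements 1 and 2 are proved for $N\ge3$ and for
$N=2$, respectively, and all the metrics are listed.

In section 6, statement 3 is proved.

Sections 7 and 8 contain open problems and a summary.

\section{Reductions and their metrics}

All functions are either real and smooth, with real characteristic
velocities, or holomorphic. All statements are local and hold near a
generic point, that is, on an open dense set. In particular, we may assume
that ranks are constant, and that each of finitely many given functions
vanishes either identically or nowhere.

As in \cite{Pav}, an $N$-component reduction means that $c_1,\dots,c_N$ are
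independent, all other moments are functions of them, and (\ref{chain})
follows from the resulting system $u_t=V(u)u_x$. In terms of $L=V+c_1I$
this reads
\begin{equation}
L^*dc_k=dc_{k+1},\qquad k=1,2,\dots \label{len}
\end{equation}

We consider the operators
\begin{equation}
g^{ij}\partial_x-g^{is}\Gamma^j_{sk}u^k_x+
\sum_{\alpha,\beta=1}^m\eta^{\alpha\beta}(W_\alpha u_x)^i\,
\partial_x^{-1}\,(W_\beta u_x)^j, \label{op}
\end{equation}
where $g$ is a nondegenerate metric with Levi-Civita connection $\nabla$,
and $\eta$ is a constant nondegenerate symmetric matrix. The number $m$ is
the length of the tail. We use the standard conditions (see
\cite{DN,Tsar,MF,Fer}) for (\ref{op}) to be a Hamiltonian structure of
$u_t=Vu_x$. The affinors $V,W_1,\dots,W_m$ must commute and be
self-adjoint, each must satisfy the Codazzi equation
$(\nabla_XW)Y=(\nabla_YW)X$, and
\[
R^{ij}_{kl}=\sum\eta^{\alpha\beta}\big(W^i_{\alpha k}W^j_{\beta l}
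-W^i_{\alpha l}W^j_{\beta k}\big).
\]
Local (Dubrovin--Novikov) structures have $m=0$ and a flat metric.
Mokhov--Ferapontov structures have $m=1$, $W_1=I$ and constant curvature.

\begin{theorem}\label{diag}
Suppose that $V$ is self-adjoint and satisfies the Codazzi equation for
some metric. Then $V$ has $N$ distinct eigenvalues, and the reduction has
the form (\ref{red}) with all $\psi_l'\ne0$.
\end{theorem}

\begin{proof}
Write $c=c_1$. If the 1-forms $\alpha$, $L^*\alpha$, $(L^*)^2\alpha$ are
closed, then $\alpha$ annihilates the Nijenhuis torsion of $L$ (see
\cite{BKM}). By (\ref{len}) this applies to $dc_1,\dots,dc_N$, so the
torsion vanishes. Put
\[
D_XY=(\nabla_XL)Y+Y(c)X+g(X,Y)\,\mathrm{grad}\,c .
\]
By the hypotheses, $g(D_XY,Z)$ is symmetric in all three arguments. The
torsion is
\[
(\nabla_{LX}L)Y-(\nabla_{LY}L)X-L\big[(\nabla_XL)Y-(\nabla_YL)X\big]
=D_{LX}Y-D_X(LY).
\]
Hence $D_{LX}=D_XL=LD_X$.

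Let $\lambda_a$ be the distinct eigenvalues of $L$ and $n_a$ their
multiplicities. For any polynomial $p$,
\[
\sum_a n_a\,p(\lambda_a)X(\lambda_a)=\tr\big(p(L)\nabla_XL\big)
=\tr\big(p(L)D_X\big)-2\,dc\big(p(L)X\big).
\]
At a given point take $p(\lambda)=\prod_a(\lambda-\lambda_a)$. The left side
vanishes. So does $\tr(p(L)D_X)$, because $p(L)$ is nilpotent and commutes
with $D_X$. Thus $dc\circ p(L)=0$. By (\ref{len}), $dc_k\circ p(L)=0$ for
all $k$, so $p(L)=0$. Since $dc_1,\dots,dc_N$ are independent, the minimal
polynomial of $L$ has degree $N$. Therefore the eigenvalues are simple.

A Nijenhuis operator with simple eigenvalues equals
$\mathrm{diag}(f_i(r^i))$ in suitable coordinates (see \cite{BKM}). The
equation $d(L^*dc)=0$ gives $c=\sum\psi_l(r^l)$, and the independence of
the moments gives $\psi_l'\neq0$.
\end{proof}

\medskip
From now on we take the functions $\psi_l$ as Riemann invariants, so that
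$c_1=\sum r^l$, and write
\[
f_{ij}=f_i-f_j,\qquad\kappa_i=f_i'(r^i),\qquad
P(\lambda)=\prod_{l=1}^N(\lambda-f_l).
\]
If all $\kappa_i$ equal one constant $\kappa\ne0$, then in the variables
$f_i$ we get (\ref{eps}) with $\varepsilon=1/\kappa$, up to a Galilean
shift. The case $N=2$, $\kappa=0$ is isothermal gas dynamics.

The metric and the affinors $W_\alpha$ are diagonal. Put $G_i=g^{ii}\ne0$.
Let $\mathbf w_i$ be the vector formed by the $i$-th eigenvalues of
$W_1,\dots,W_m$, and let $\langle\cdot,\cdot\rangle$ be the form $\eta$.
The conditions on (\ref{op}) become (see \cite{Tsar,Fer})
\begin{equation}
\partial_jG_i=-\frac{2G_i}{f_{ij}},\qquad
\partial_j\mathbf w_i=\frac{\mathbf w_j-\mathbf w_i}{f_{ij}},\qquad
K_{ij}=\langle\mathbf w_i,\mathbf w_j\rangle,\qquad i\ne j. \label{ts}
\end{equation}
Here $K_{ij}=R^{ij}_{ij}$; the other curvature components vanish because
(\ref{red}) is semi-Hamiltonian. Substituting
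$\partial_j\ln\sqrt{g_{ii}}=1/f_{ij}$ into Lam\'e's formula for the
curvature of a diagonal metric gives
\begin{equation}
K_{ij}=\frac{\partial_iG_i-\partial_jG_j}{2f_{ij}}
-\frac{(\kappa_i+1)G_i+(\kappa_j+1)G_j}{f_{ij}^2}
-\sum_{l\ne i,j}\frac{G_l}{f_{il}f_{jl}}. \label{K1}
\end{equation}

\begin{lemma}
Let $S_i=(\kappa_i+2)G_i$ and
$T_i=\frac12\partial_iG_i+\sum_{l\ne i}G_l/f_{il}$. Then, for $i\ne j$,
\begin{equation}
K_{ij}=\frac{T_i-T_j}{f_{ij}}-\frac{S_i+S_j}{f_{ij}^2},\qquad
\partial_jT_i=\frac{T_j-T_i}{f_{ij}}-K_{ij}. \label{K2}
\end{equation}
\end{lemma}

\begin{proof}
The first formula follows from (\ref{K1}) and
$1/f_{il}-1/f_{jl}=-f_{ij}/(f_{il}f_{jl})$. Next, by (\ref{ts}) and
(\ref{K1}),
\[
\partial_jT_i=\frac{\partial_jG_j-\partial_iG_i}{f_{ij}}
+\frac{\kappa_iG_i+\kappa_jG_j}{f_{ij}^2}
+\sum_{l\ne i,j}\frac{2G_l}{f_{il}f_{jl}}
=-2K_{ij}-\frac{S_i+S_j}{f_{ij}^2}.
\]
Together with the first formula, this gives the second.
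\end{proof}

\section{The $\varepsilon$-system with $\varepsilon=1/2$}

Let $N\ge3$ and $f_i=2r^i$. In this section a prime denotes
$\partial/\partial\lambda$. The functions $G_i=P'(f_i)$ and
\[
w_i(\lambda)=\frac{\sqrt{P(\lambda)}}{\lambda-f_i}
=\sum_{k\ge0}w_i^{(k)}\lambda^{N/2-1-k}\qquad(\lambda\to\infty)
\]
solve the first two equations in (\ref{ts}). Thus each coefficient
$w^{(k)}$ defines a commuting flow, and $w^{(0)}_i=1$.

\begin{theorem}\label{half}
The metric $G_i=P'(f_i)$ has curvature
\begin{equation}
K_{ij}=-\sum_{k+l=N-3}(N-2-2k)(N-2-2l)\,w_i^{(k)}w_j^{(l)}. \label{Khalf}
\end{equation}
It defines a Hamiltonian structure with a tail of length $N-4$ for even $N$
and $N-2$ for odd $N$. It is flat for $N=4$ and has curvature $-1$ for
$N=3$.
\end{theorem}

\begin{proof}
Write $P=(\lambda-f_i)(\lambda-f_j)Q$. Then $G_i=f_{ij}Q(f_i)$,
$G_j=f_{ji}Q(f_j)$ and $G_l=f_{il}f_{jl}Q'(f_l)$ for $l\neq i,j$. Formula
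(\ref{K1}) becomes
\begin{equation}
K_{ij}=Q'(f_i)+Q'(f_j)-2\,\frac{Q(f_i)-Q(f_j)}{f_{ij}}
-\sum_{l\ne i,j}Q'(f_l). \label{KQ}
\end{equation}
On the other hand,
\[
4w_i'w_j'=\frac{(Q')^2}{Q}-\frac{f_{ij}^2\,Q}{(\lambda-f_i)^2(\lambda-f_j)^2}.
\]
By (\ref{KQ}), the finite residues of this function add up to $-K_{ij}$.
Their sum is also the coefficient of $\lambda^{-1}$ at infinity, which
proves (\ref{Khalf}). The sum in (\ref{Khalf}) has $N-2$ terms. For even
$N$, the terms with $k=N/2-1$ and $l=N/2-1$ vanish.
\end{proof}

\medskip
For $N=4$ the flatness is visible already in (\ref{KQ}). The polynomial $Q$
is quadratic, so the first three terms cancel, and $Q'$ takes opposite
values at the two roots of $Q$.

\begin{remark}
For $N=4$ the Casimirs and the Hamiltonian are elliptic integrals. The
generating function $\mu=P^{-1/2}$ of conservation law densities has a
diagonal Hessian with entries
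\[
\nabla^i\nabla_i\mu=\mu\Big[\frac{3G_i}{(\lambda-f_i)^2}
+\frac{\partial_iG_i}{2(\lambda-f_i)}
+\sum_{l\ne i}\frac{G_l}{f_{il}(\lambda-f_l)}\Big]=4w_i''.
\]
To check the last equality, put $R=P/(\lambda-f_i)$. Then
\[
\frac{4w_i''}{\mu}=\frac{3R}{(\lambda-f_i)^2}-\frac{2R'}{\lambda-f_i}
+2R''-\frac{(R')^2}{R}.
\]
This function has the same principal parts as the bracket, and it vanishes
at infinity because $w_i=\lambda+(f_i-c_1)+O(\lambda^{-1})$. Hence the
periods of $d\lambda/\sqrt P$ and $\lambda\,d\lambda/\sqrt P$ over two basic
cycles have zero Hessian and are Casimir densities. Integration of
$\lambda\mu\,d\lambda$ from one point at infinity to the other, around
$f_1$, shows that
\[
h=-\frac14\lim_{\Lambda\to\infty}\Big(\int_{f_1}^{\Lambda}
\frac{\lambda\,d\lambda}{\sqrt P}-\ln\Lambda\Big)
\]
satisfies $\nabla^i\nabla_ih=f_i-c_1$. So $h$ is the Hamiltonian density.
\end{remark}

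\begin{remark}
Metrics built from powers of coordinate differences go back to G. Darboux
\cite{Darb}. Conformally flat four-dimensional ones were studied by
A. Szereszewski and A. Sym \cite{SS}. We claim no priority for such metrics
as geometric objects.
\end{remark}

\section{Reductions with three or more components}

\begin{theorem}\label{three}
Let $N\ge3$. A solution $G_i$ of (\ref{ts}) has constant curvature $K$ if
and only if all $\kappa_i$ equal one constant $\kappa$ and one of the
following holds, with constants $a$, $a_i$:
\begin{enumerate}
\item[(a)] $\kappa=-2$ and $G_i=\zeta(f_i)/P'(f_i)$, where
$\zeta=-K\lambda^{N+1}+\dots$ is a polynomial of degree at most $N+1$;
\item[(b)] $N=3$, $\kappa=1$, $G_i=a_iP'(f_i)^2$, $a_1+a_2+a_3=0$, $K=0$;
\item[(c)] $N=3$, $\kappa=2$, $G_i=aP'(f_i)$, $K=-a$;
\item[(d)] $N=4$, $\kappa=2$, $G_i=aP'(f_i)$, $K=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
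Take any three indices, say $1,2,3$. For $\{i,j,k\}=\{1,2,3\}$ put
$s_i=S_i/(f_{ij}f_{ik})^2$ and $e_i=2(\kappa_i-1)$. Multiply the first
formula in (\ref{K2}) by $f_{ij}$ and sum cyclically. The terms with $K$
and $T$ cancel, leaving the first of the relations
\begin{equation}
s_1+s_2+s_3=0,\qquad\partial_js_i=\frac{e_js_i}{f_{ij}}\quad(i\ne j).
\label{sum}
\end{equation}
The second follows from (\ref{ts}). It has the following consequence:

\smallskip
$(*)$ if $s_1s_2\ne0$ and $s_1/s_2$ does not depend on $r^3$, then
$\kappa_3=1$.

\smallskip
\textit{Step 1: the $\kappa_i$ are equal constants.} From (\ref{sum}),
$\partial_1s_1=e_1(s_2/f_{12}+s_3/f_{13})$. Hence
\[
\partial_1\partial_2s_1=e_1e_2\Big(\frac{s_2}{f_{12}^2}
+\frac{s_3}{f_{12}f_{13}}\Big)-\frac{e_2\kappa_1s_1}{f_{12}^2},\qquad
\partial_1\partial_2s_3=\frac{e_1e_2s_3}{f_{31}f_{32}},
\]
and $\partial_1\partial_2s_2$ is obtained from the first formula by
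interchanging $1$ and $2$. In the sum of the three expressions $s_3$
cancels, and we get
\begin{equation}
(\kappa_2-1)(\kappa_1-2)s_1+(\kappa_1-1)(\kappa_2-2)s_2=0. \label{pair}
\end{equation}
The same holds for the other two pairs.

If $\kappa_1=1$, then $s_1\ne0$, and (\ref{pair}) gives $\kappa_2=1$.
Likewise $\kappa_3=1$. Now suppose that no $\kappa_i$ equals $1$. By $(*)$
both terms of (\ref{pair}) vanish, so each $\kappa_i$ is $2$ or $-2$. If
$\kappa_3=-2$, then $s_3=0$ and $s_1=-s_2$. By $(*)$, $s_1=s_2=0$, so
$\kappa_1=\kappa_2=-2$. Since the triple was arbitrary, all $\kappa_i$
equal one constant $\kappa\in\{-2,1,2\}$.

\smallskip
\textit{Step 2: $\kappa\ne-2$, $N\ge4$.} For $i\le3$ we have
$\partial_4s_i=-2s_i/f_{i4}$. So $\sum_{i\le3}s_i/f_{i4}=0$, and with
(\ref{sum}) this gives
\begin{equation}
\frac{s_1}{s_2}=-\frac{f_{14}f_{23}}{f_{24}f_{13}}. \label{cross}
\end{equation}
The logarithmic derivative in $r^4$ yields $\kappa=2$. If $N\ge5$, the left
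side has the nonzero logarithmic derivative $2/f_{25}-2/f_{15}$ in $r^5$,
while the right side does not depend on $r^5$. Hence $N=4$, and
(\ref{cross}) says $G_1/G_2=P'(f_1)/P'(f_2)$. Thus $G_i=aP'(f_i)$ for all
$i$, and $a$ is constant by (\ref{ts}). This metric is flat by Theorem
\ref{half}.

\smallskip
\textit{Step 3: $\kappa\ne-2$, $N=3$.} If $\kappa=1$, then (\ref{ts}) gives
$G_i=a_i(f_i)P'(f_i)^2$, and (\ref{sum}) says $\sum a_i(f_i)=0$. So the
$a_i$ are constants. For constant $a_i$, formula (\ref{K1}) gives
$K_{12}=-(a_1+a_2+a_3)f_{13}f_{23}$. This is case (b).

If $\kappa=2$, then $G_i=\zeta_i(f_i)P'(f_i)$, and (\ref{sum}) says that
the three points $(f_i,\zeta_i(f_i))$ are always collinear. So the
$\zeta_i$ coincide with one polynomial $\zeta$ of degree at most one. Now
(\ref{K1}) gives $K_{12}=-\zeta(f_3)$. This is case (c).

\smallskip
\textit{Step 4: $\kappa=-2$.} This is the classical case of elliptic
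coordinates (cf.\ \cite{Darb,FP91}). Here $S_i=0$. By (\ref{K2}), the
curvature is $K$ if and only if $T_i=Kf_i+\theta$ with one function
$\theta$, and then $\partial_j\theta=-2K$. By partial fractions,
$\Phi=\sum G_l/(\lambda-f_l)$ satisfies
\begin{equation}
\Big(\partial_j+\frac2{\lambda-f_j}\Big)\Phi=\frac{2T_j}{\lambda-f_j}.
\label{Phi}
\end{equation}
So the operator in (\ref{Phi}) annihilates $\Phi-K\lambda-\theta$. It also
annihilates $1/P$. Therefore $\zeta=P\cdot(\Phi-K\lambda-\theta)$ is a
polynomial with constant coefficients, and $G_i=\zeta(f_i)/P'(f_i)$.
Conversely, for $\zeta$ as in (a) we have $\zeta/P=\Phi-K\lambda-\theta$
with some function $\theta$. The residue of (\ref{Phi}) at $f_j$ then gives
$T_j=Kf_j+\theta$.
\end{proof}

\section{Two-component reductions}

For $N=2$ there is only one curvature component, and a different argument
is needed. Put $z=f_{12}$ (positive in the real case, after relabelling if
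necessary), $p=\kappa_1$, $q=\kappa_2$, $A=G_1$, $B=G_2$, and
\[
X=\tfrac12\partial_1A-\frac{(p+1)A}{z},\qquad
Y=\tfrac12\partial_2B+\frac{(q+1)B}{z}.
\]
By (\ref{K1}), constant curvature means $X-Y=Kz$. Using (\ref{ts}) to
compute $\partial_2X$ and $\partial_1Y$, we obtain the closed system
\begin{equation}
\begin{aligned}
\partial_1A&=2X+\frac{2(p+1)A}{z},&\partial_2A&=-\frac{2A}{z},\\
\partial_1B&=\frac{2B}{z},&\partial_2B&=2X-2Kz-\frac{2(q+1)B}{z},\\
\partial_1X&=\frac{2X}{z}+\frac{\tau B}{z^2}+K(p-2),\quad&
\partial_2X&=-\frac{2X}{z}+\frac{\sigma A}{z^2},
\end{aligned}\label{sys}
\end{equation}
where $\sigma=p-q-pq$ and $\tau=q-p-pq$.

\begin{lemma}\label{const}
If (\ref{sys}) has a solution with $AB\ne0$, then $p$ and $q$ are constant.
\end{lemma}

\begin{proof}
There is nothing to prove if $p=q=0$. Suppose $p=0$, $q\ne0$. Then $z$ is a
nonconstant function of $r^2$ alone, and
\[
A=\alpha(r^1)E(r^2),\qquad B=\beta(r^2)e^{2r^1/z}.
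\]
For each fixed $r^2$, the function $Y=X-Kz$ of $r^1$ lies in the span of
$\alpha,\alpha',1$. But $Y$ is $e^{2r^1/z}$ times a polynomial in $r^1$ with
leading coefficient $q\beta/z^2\ne0$. For different $z$ such functions are
linearly independent, a contradiction. The case $q=0$, $p\ne0$ is
symmetric. So let $pq\ne0$. By symmetry, it suffices to show that $q'=0$ on
a subrectangle of any given rectangle.

Let $\mathcal R$ be the ring of finite sums $z^{-n}\sum a_k(r^1)b_k(r^2)$.
It is closed under differentiation. By (\ref{sys}), every $\partial_1^kA$
is an $\mathcal R$-linear combination of $A,B,X,1$. By Cramer's rule, five
of these derivatives satisfy a nontrivial relation
\[
\sum_{k=0}^n\gamma_k\,\partial_1^kA=0,\qquad\gamma_k\in\mathcal R,\quad
\gamma_n\not\equiv0.
\]
We use a standard device of differential algebra. Choose the subrectangle
and the relation so that $n$ is minimal and $\gamma_n$ has no zeros. Then
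$n\ge1$. Divide by $\gamma_n$ and apply $\partial_2+2/z$. Since
\[
\Big(\partial_2+\frac2z\Big)\partial_1^kA
=\frac{2kp}{z^2}\,\partial_1^{k-1}A+(\text{lower derivatives}),
\]
we get a relation of order at most $n-1$. After multiplication by
$\gamma_n^2$ its coefficients lie in $\mathcal R$, so they vanish. In
particular, $\partial_2(\gamma_{n-1}/\gamma_n)=-2np/z^2$. Clearing
denominators, we obtain
\begin{equation}
\partial_2\,\frac{\sum a_k(r^1)b_k(r^2)}{\sum\tilde a_k(r^1)b_k(r^2)}
=\frac1{(f_1-f_2)^2}. \label{sep}
\end{equation}
On a smaller rectangle we may take the $b_k$ to have a nowhere vanishing
Wronskian. To do so, choose a maximal subfamily whose Wronskian is not
identically zero. Where this Wronskian is nonzero, the remaining functions
are constant linear combinations of the subfamily.

For constant complex vectors $a,\tilde a$ put $M=\sum a_kb_k$ and
$\tilde M=\sum\tilde a_kb_k$. Let $\Sigma$ be the set of $\xi\in\mathbb C$
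for which there exist $a$ and $\tilde a\ne0$ with
\[
(\xi-f_2)^2\,(M'\tilde M-M\tilde M')=\tilde M^2
\quad\text{identically in }r^2.
\]
These are polynomial equations in $(\xi,a,\tilde a)$. By Chevalley's
theorem on images of constructible sets, $\Sigma$ is finite or has finite
complement. By (\ref{sep}) it contains all values of $f_1$, so its
complement is finite.

Hence $f_2(s)\in\Sigma$ for a dense set of values $r^2=s$. For such $s$ the
corresponding $\tilde M$ has a nonzero Taylor series at $s$, by the
Wronskian condition. So the expansion of $(f_2(s)-f_2)^{-2}$ at $s$ is the
derivative of a formal Laurent series. Its residue $-q'(s)/q(s)^3$ must
then vanish.
\end{proof}

\begin{theorem}\label{two}
For $N=2$, the solutions of (\ref{ts}) with constant curvature $K$ are the
following. Here $\kappa,a,b,a_i$ are constants, and $\zeta$ is a polynomial
of degree at most two.
\begin{enumerate}
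\item[(a)] $p=q=\kappa\ne0$, $K=0$: \ $A=\zeta(f_1)z^{2/\kappa}$,
$B=-\zeta(f_2)z^{2/\kappa}$;
\item[(b)] $p=q=0$, $K=0$: \ $G_i=(a_i+br^i)\,e^{2(r^1-r^2)/z}$;
\item[(c)] $p=q=1$, $K\ne0$: \ $A=(\zeta(f_1)-K)z^2$, $B=-\zeta(f_2)z^2$;
\item[(d)] $p=q=-2$, $K\ne0$: \ $A=(\zeta(f_1)-Kf_1^3)/z$,
$B=-(\zeta(f_2)-Kf_2^3)/z$;
\item[(e)] $(p,q)=(\frac12,1)$ up to relabelling, $K\ne0$: \ $A=-Kz^2$,
$B=bz^4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Direct substitution shows that all these metrics satisfy (\ref{ts}) and
$X-Y=Kz$. Conversely, $p$ and $q$ are constant by Lemma \ref{const}. The
condition $\partial_1\partial_2X=\partial_2\partial_1X$ for (\ref{sys})
then reduces to
\begin{equation}
3(p-q)X=K(p-1)(q+2)z. \label{comp}
\end{equation}

If $p=q$, then either $K=0$ or $p\in\{1,-2\}$. For fixed $K$, a solution of
(\ref{sys}) is determined by the values of $A,B,X$ at one point. So the
three-parameter families (a)--(d) contain all solutions.

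If $p\ne q$, then (\ref{comp}) gives $X=\gamma z$ with constant $\gamma$.
The last line of (\ref{sys}) becomes
\[
\sigma A=(2-q)\gamma z^2,\qquad\tau B=(p-2)(\gamma-K)z^2.
\]
If $\sigma\ne0$, then $A$ is a nonzero constant multiple of $z^2$, and
$\partial_2A=-2A/z$ forces $q=1$. Similarly, $\tau\ne0$ forces $p=1$. Since
$p\ne q$ and $\sigma-\tau=2(p-q)$, exactly one of $\sigma,\tau$ is nonzero.
Let it be $\sigma$. Then $q=1$, and $\tau=0$ gives $p=1/2$. Hence
$\gamma=K$ and $A=-Kz^2$. The second line of (\ref{sys}) now gives
$B=bz^4$.
\end{proof}

\medskip
In the variables $f_1,f_2$, case (e) is the exceptional system in statement
2 of the Introduction. Theorems \ref{diag}, \ref{three} and \ref{two} prove
statements 1 and 2.

\section{Nonlocal Hamiltonian structures}

We now allow an arbitrary tail. Let $E$ be the set of indices $i$ with
$\kappa_i\equiv-2$, that is, with $S_i\equiv0$.

\begin{theorem}\label{tail}
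Suppose that a reduction has a Hamiltonian structure (\ref{op}) with a tail
of length $m$, and that it is not the $\varepsilon$-system with
$\varepsilon=-1/2$. Then
\[
N+|E|\le3m+4.
\]
\end{theorem}

\begin{proof}
\textit{Step 1: orthogonal vectors.} Consider the vectors with $3m+4$
components
\[
\mathbf Z_i=\big(\mathbf w_i,\ f_i\mathbf w_i,\ f_i^2\mathbf w_i,\ 1,\ f_i,\
T_i,\ f_iT_i-S_i\big).
\]
On vectors $(\mathbf y_0,\mathbf y_1,\mathbf y_2,y_3,y_4,y_5,y_6)$ take the
nondegenerate symmetric bilinear form $[\cdot,\cdot]$ with quadratic form
\[
2\langle\mathbf y_0,\mathbf y_2\rangle-2\langle\mathbf y_1,\mathbf y_1\rangle
+2y_4y_5-2y_3y_6 .
\]
By (\ref{ts}) and (\ref{K2}), for all $i,j$,
\begin{equation}
[\mathbf Z_i,\mathbf Z_j]=f_{ij}^2\langle\mathbf w_i,\mathbf w_j\rangle
-f_{ij}(T_i-T_j)+S_i+S_j=2S_i\,\delta_{ij}. \label{gram}
\end{equation}
The vectors $\mathbf Z_i$ with $i\notin E$ span a nondegenerate subspace of
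dimension $N-|E|$. The others span an isotropic subspace of its orthogonal
complement. If all the $\mathbf Z_i$ are linearly independent, it follows
that $2|E|\le3m+4-(N-|E|)$, which is the assertion.

\smallskip
\textit{Step 2: linear relations.} Suppose that the space $\Theta$ of
relations $\sum\theta_i\mathbf Z_i=0$ is nonzero. By (\ref{gram}), every
relation has $\theta_i=0$ for $i\notin E$. By hypothesis we may assume
$1\notin E$. For $i\ne1$, formulas (\ref{ts}) and (\ref{K2}) give
\begin{multline*}
\partial_1\mathbf Z_i-\frac{\mathbf Z_1-\mathbf Z_i}{f_{i1}}
=\big(0,\ \mathbf w_1,\ (f_i+f_1)\mathbf w_1,\ 0,\ 1,\\
-\langle\mathbf w_i,\mathbf w_1\rangle,\
T_i-\langle(2f_i-f_1)\mathbf w_i,\mathbf w_1\rangle\big).
\end{multline*}
The right side is the image of $\mathbf Z_i$ under a linear map that does
not depend on $i$. Differentiating a relation, we therefore get
\[
\sum_{i\in E}\Big(\partial_1\theta_i-\frac{\theta_i}{f_{i1}}\Big)\mathbf Z_i
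+\Big(\sum_{i\in E}\frac{\theta_i}{f_{i1}}\Big)\mathbf Z_1=0 .
\]
The coefficient of $\mathbf Z_1$ must vanish, and $\Theta$ is invariant
under the map $\theta_i\mapsto\partial_1\theta_i-\theta_i/f_{i1}$. Fix all
variables except $r^1$. Solving a linear ODE in $\Theta$, we find a nonzero
relation with
\begin{equation}
\partial_1\theta_i=\frac{\theta_i}{f_{i1}},\qquad
\sum_{i\in E}\frac{\theta_i}{f_{i1}}=0. \label{flat}
\end{equation}

The sums $\rho_n=\sum\theta_if_{i1}^{-n}$ satisfy $\rho_1=0$ and
$\partial_1\rho_n=(1+n\kappa_1)\rho_{n+1}$. If $1+n\kappa_1\ne0$ for all
$n<N$, then $\rho_1=\dots=\rho_N=0$. The Vandermonde determinant gives
$\theta=0$, a contradiction.

\smallskip
\textit{Step 3: the remaining case} $\kappa_1\equiv-1/k$, with a positive
integer $k$. Take $y=f_1$ as the variable. By (\ref{flat}) and (\ref{ts}),
\[
\theta_i=t_i(f_i-y)^k,\qquad G_l=\gamma_l(f_l-y)^{-2k}\quad(l\ne1),
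\]
where $t_i$ and $\gamma_l\ne0$ do not depend on $y$. The equation
$\rho_1=0$ holds identically in $y$. Hence
\begin{equation}
\sum_{i\in E}t_i\,\pi(f_i)=0\quad\text{for every polynomial $\pi$ of degree
less than $k$.} \label{mom}
\end{equation}
One component of our relation is $\sum\theta_iT_i=0$. The function $G_1$
drops out of it because $\rho_1=0$. What remains is
\begin{equation}
\sum_{i\in E}\theta_i\Big(\tfrac12\partial_iG_i
+\sum_{l\ne1,i}\frac{G_l}{f_{il}}\Big)=0. \label{rat}
\end{equation}
The left side is rational in $y$, so it vanishes for all $y$.

Fix $j\in E$ and put $\delta=f_j-y$. Only the terms containing $G_j$ or
$\partial_jG_j$ can be singular at $\delta=0$. Since $\kappa_j=-2$,
\[
\tfrac12\theta_j\partial_jG_j=2k\,t_j\gamma_j\,\delta^{-k-1}+O(\delta^{-k}).
\]
Apply (\ref{mom}) to
$\pi(\lambda)=\big((\lambda-y)^k-\delta^k\big)/(\lambda-f_j)$, for which
$\pi(f_j)=k\delta^{k-1}$. This gives
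\[
G_j\sum_{i\in E,\ i\ne j}\frac{\theta_i}{f_{ij}}
=\gamma_j\delta^{-2k}\big(-k\,t_j\delta^{k-1}+O(\delta^k)\big).
\]
So the coefficient of $\delta^{-k-1}$ in (\ref{rat}) is $k\,t_j\gamma_j$.
Hence $t_j=0$ for every $j\in E$, again a contradiction.
\end{proof}

\medskip
Thus, for $N\ge3m+5$, a reduction has a Hamiltonian structure with a tail
of length at most $m$ if and only if it is dispersionless coupled KdV.

\begin{remark}
By Theorem \ref{half} the bound is attained for $m=0$. The same theorem
shows that, for every $N\ge3$, some reduction other than coupled KdV has a
tail of length at most $N-2$. So the linear order of growth in Theorem
\ref{tail} cannot be improved. Identity (\ref{gram}) resembles the
quadratic expansions of a metric that underlie the purely nonlocal
formalism of J. Gibbons, P. Lorenzoni and A. Raimondo \cite{GLR}.
\end{remark}

\section{Open problems}

Let $m(N)$ be the least length of a tail among the $N$-component reductions
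other than coupled KdV. For even $N\ge4$ we have proved
\[
\frac{N-4}{3}\le m(N)\le N-4,
\]
but we have not determined $m(N)$ for $N>4$. We also do not know whether a
reduction with a nonconstant $\kappa_i$ can have a finite tail. Operators
with a degenerate metric and operators of higher order are not covered by
our arguments.

\section{Conclusion}

The reductions (\ref{red}) depend on $N$ arbitrary functions of one
variable, and there are further reductions with Jordan blocks. A local
Hamiltonian structure removes this freedom. Only coupled KdV, polytropic
and isothermal gas dynamics, and the two $\varepsilon$-systems with
$(N,\varepsilon)=(3,1)$ and $(4,1/2)$ remain. This settles the problem of
\cite{Pav} for local structures and for structures of constant curvature.
For any fixed length of the tail, it determines the Hamiltonian reductions
for all but finitely many $N$.

\end{document}
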